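\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\OA}{\mathrm{OA}}
\newcommand{\mm}{\mu_{\min}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Orthogonal arrays and quasimultiples of planes:\\
polylogarithmic index for almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\parindent=0pt
\parskip=3pt

An \textit{orthogonal array} $\OA(\mu n^2,r,n,2)$ of \textit{index} $\mu$ is
an array with $r$ columns, on $n$ symbols, in which any two columns contain
each ordered pair of symbols $\mu$ times. For $r=n+1$, an array of index~$1$
is equivalent to a projective plane of order $n$, and none is known unless
$n$ is a prime power. For general $n$, the known upper bounds on the least
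possible index are powers of $n$.

We prove that for almost all $n$ there is such an array with $n+1$ columns
and index at most $(\log n)^{324}$. The index can be bounded by an absolute
constant for infinitely many orders excluded by the Bruck--Ryser theorem, and
under Cram\'er's conjecture on prime gaps it is $O((\log n)^6)$ for all~$n$.
We also prove that there is one absolute constant $\mu_0$ such that, for
every $n\ge5$, an array of index $\mu_0$ exists with
$\lfloor n^{0.48}\rfloor$ columns.

It follows that, for almost all $n$, there are affine resolvable designs for
$\mu n^2$ treatments in $n+1$ replicates of $n$ blocks, and $\mu$-fold
quasimultiples of the affine and projective planes of order $n$, with
$\mu\le(\log n)^{324}$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $r\ge2$ and $\mu\ge1$ be integers. An \textit{orthogonal array}
$\OA(\mu n^2,r,n,2)$ is a $\mu n^2\times r$ array, with entries from a set of
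$n$ \textit{symbols}, such that in any two columns each ordered pair of
symbols appears in exactly $\mu$ rows. Rows may be repeated. We call $n$ the
\textit{order} and $\mu$ the \textit{index}, and we shorten the notation to
$\OA_\mu(r,n)$. These arrays are the orthogonal main-effect plans of
factorial design. They are equivalent to transversal designs, to affine
resolvable designs, and to pairwise independent families of hash functions
(see \citet{HSS99}, \citet{BMM95} and \citet{Stinson94}). The problem of
making them as small as possible goes back to \citet{Rao47}.

We write $\mm(n)$ for the least $\mu$ such that an $\OA_\mu(n+1,n)$ exists.
Then $\mm(n)=1$ precisely when there is a projective plane of order $n$, or
equivalently a set of $n-1$ mutually orthogonal Latin squares (MOLS) of
order~$n$. This holds for prime powers, and fails whenever
$n\equiv6\pmod 8$ \citep{BR49}. In general, $\mm(n)$ measures how much larger
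an experiment must be because the plane is missing.

A $(v,b,r,k)$-\textit{design} consists of $b$ subsets of size $k$
(\textit{blocks}) of a set of $v$ \textit{treatments}, with each treatment in
$r$ blocks. It is \textit{affine resolvable} if the blocks fall into $r$
partitions of the treatments, and any two blocks from different partitions
meet in the same positive number of treatments. It is a
$(v,b,r,k,\lambda)$-\textit{BIBD} if $1<k<v$ and any two treatments lie
together in $\lambda$ blocks. A $\mu$-fold \textit{quasimultiple} of the
affine or projective plane of order $n$ is a BIBD with $\lambda=\mu$ and
with $(v,k)=(n^2,n)$ or $(n^2+n+1,n+1)$, respectively. The plane itself need
not exist.

Our starting point is the work of \citet{BS21} on uniform semi-Latin
squares. They show that a uniform $(n\times n)/(\mu(n-1))$ semi-Latin square
yields an $\OA_\mu(n,n)$ and a $\mu$-fold quasimultiple of the affine plane,
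and they construct such squares with $\mu=n-3$ whenever $n-1>2$ is a prime
power. \citet{Soicher12} had obtained uniform squares from $2$-transitive
groups, with $\mu$ equal to the order of a two-point stabiliser. This gives
$\mu=(n-2)/2$ when $n-1$ is an odd prime power, and $\mu$ close to $n^{1/3}$
for the very sparse set of degrees of the Ree groups.

For arbitrary orders, \citet{RS88} proved that orthogonal arrays exist for
all sufficiently large indices. The least index of a quasimultiple of a plane
was studied by \citet{Jung90} and \citet{Buratti98}, among others.
The probabilistic method of \citet{KLP17} gives $\mm(n)\le n^{O(1)}$. The
explicit construction of \citet{HS24} gives $\mm(n)=O(n^{10})$, and
$O(n^4(\log n)^4)$ under the generalised Riemann hypothesis. Every published
bound that we know of, valid for a set of orders of positive density, is at
least a power of $n$. If instead we fix the index at $1$ and ask for many
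columns, then the method of \citet{Wilson74}, refined by \citet{Beth83} and
\citet{Lu85}, gives about $n^{1/14.3}$ columns for all large $n$.

In this paper, we replace the power of $n$ in the index by a power of
$\log n$. Our main result (Theorem~\ref{TH:main}) is that
\[ \mm(n)\le(\log n)^{324} \]
for all but $O(X/\log X)$ of the integers $n\le X$. Since $n^2$ rows are
always needed, this determines the least number of rows up to a
polylogarithmic factor for almost all orders. We have not tried to optimise
the exponent.

The construction is in Section~\ref{SEC:fields}. We map the arrays of two
finite fields, one slightly too small and one slightly too large, into the
same set of symbols, in such a way that the errors cancel exactly. The index
depends only on the distances to the two prime powers. As a consequence,
$\mm(n)$ is bounded on an infinite set of orders $n\equiv6\pmod8$, and
Cram\'er's conjecture implies that $\mm(n)=O((\log n)^6)$ for all $n$
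(Theorem~\ref{TH:gaps}).

It is not known that almost all integers lie within a polylogarithmic
distance of a prime. In Section~\ref{SEC:almostall} we get round this by
showing that almost every $n$ has a small multiple which lies in a short gap
between prime powers. This proves the main result unconditionally.

In Section~\ref{SEC:every} we treat every order. We obtain
$\lfloor n^{0.48}\rfloor$ columns with an index that does not depend on $n$,
and $\lfloor\sqrt n\rfloor$ columns with polylogarithmic index
(Theorem~\ref{TH:every}).

Section~\ref{SEC:designs} gives the resulting affine resolvable designs and
quasimultiples of planes, and says what remains open.

\section{Combining fields of nearby orders}
\label{SEC:fields}

We use three standard operations. Columns of an orthogonal array may be
deleted. The index may be replaced by any multiple, by repeating the rows.
Finally, applying a $c$-to-$1$ map to the symbols \textit{collapses} an
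$\OA_\mu(r,cn)$ to an $\OA_{c^2\mu}(r,n)$.

Call a symbol $\alpha$ of an array of index $\mu$ \textit{full} if the
constant row $(\alpha,\ldots,\alpha)$ occurs $\mu$ times. In that case no
other row contains $\alpha$ twice. Vectors below are column vectors indexed
by the symbols. We write $\one$ for the all-$1$ vector, $\mathbf e_\alpha$ for
a standard basis vector, $I$ for the identity matrix, and $J=\one\one^\top$.

The idea of mapping a field onto a set of symbols whose size does not divide
the order of the field appears in \citet{HS24}. They repair the imbalance by
replacing an unwanted entry by each symbol in turn, which multiplies the
index by a power of the order. In the next lemma, the imbalances of several
fields are instead played off against each other.

\begin{lem}
\label{LEM:merge}
Let $\Sigma$ be a set of $m$ symbols, let $r\ge2$, and let
$d_1,\ldots,d_\mu\in\{0,1,-1\}^\Sigma$. Suppose that:
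\begin{enumerate}
\item each $q_j:=m+\one^\top d_j$ is a prime power, with $q_j\ge r$;
\item $\sum_j d_j=0$;
\item the matrix $D:=\sum_j d_jd_j^\top$ is diagonal.
\end{enumerate}
Then there is an $\OA_\mu(r,m)$ in which every symbol $\alpha$ with
$D_{\alpha\alpha}=0$ is full.
\end{lem}

\begin{proof}
Fix $j$. The vector $w_j:=\one+d_j$ has non-negative integer entries with sum
$q_j$, so there is a map $\phi\colon\mathbb F_{q_j}\to\Sigma$ taking each
value $\alpha$ exactly $w_j(\alpha)$ times. Choose distinct
$x_1,\ldots,x_r\in\mathbb F_{q_j}$, and form the rows
\[ \bigl(\phi(ux_1+v),\ldots,\phi(ux_r+v)\bigr)
\qquad(u,v\in\mathbb F_{q_j},\ u\ne0). \]
For $i\ne i'$, the pair $(ux_i+v,\,ux_{i'}+v)$ runs once through the ordered
pairs of distinct field elements. Hence, in any two columns, the number of
these rows showing $(\alpha,\beta)$ is the $(\alpha,\beta)$-entry of
$w_jw_j^\top-\mathrm{diag}(w_j)$.

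Now take the rows for all $j$ together. By condition~2, the matrix of pair
counts is
\[ \sum_j\bigl(w_jw_j^\top-\mathrm{diag}(w_j)\bigr)=\mu J+D-\mu I. \]
Here $D$ is diagonal and $0\le D_{\alpha\alpha}\le\mu$. For each $\alpha$, add
$\mu-D_{\alpha\alpha}$ copies of the row $(\alpha,\ldots,\alpha)$. The matrix
of pair counts becomes $\mu J$.
\end{proof}

For example, let $\Sigma=\{1,\ldots,6\}$, $d_1=-\mathbf e_6$ and
$d_2=\mathbf e_6$. The field of order~$5$ supplies $20$ rows which avoid the
symbol $6$. The field of order $7$ supplies $42$ rows, with two field elements
both named $6$. Two copies of each of the constant rows on $1,\ldots,5$
complete an $\OA(72,5,6,2)$. In the same way we get an $\OA_2(m-1,m)$ whenever
$m-1$ and $m+1$ are prime powers. This case is simple enough that it may well
have been noticed before. What we need is a choice of the vectors $d_j$ for
gaps of any length.

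\begin{thm}
\label{TH:twofields}
Let $a$, $b$ and $m$ be positive integers such that $m-a$ and $m+b$ are prime
powers and $2ab\le m$. Let $h\in\{1,2,4,\ldots\}$ be the least power of $2$
greater than $ab/2$. Then there is an $\OA_\mu(m-a,m)$ with
\[ \mu=2(a+b)h\le 2ab(a+b), \]
in which at least $m-2ab$ symbols are full.
\end{thm}

\begin{proof}
Identify $2ab$ of the symbols with the points of
$\{0,1\}\times\mathbb Z_a\times\mathbb Z_b$, viewed as two $a\times b$ grids.
There are $2a$ \textit{horizontal lines}
$\{\varepsilon\}\times\{i\}\times\mathbb Z_b$ and $2b$ \textit{vertical lines}
$\{\varepsilon\}\times\mathbb Z_a\times\{j\}$. We regard these as $2(a+b)$
different lines, even when $a=b=1$. An \textit{edge} is an unordered pair of
distinct points on a common line. That line is then unique.

For a line $\ell$, let $v_\ell$ be its characteristic vector if $\ell$ is
horizontal, and the negative of its characteristic vector if $\ell$ is
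vertical. Then $\one^\top v_\ell$ is $b$ or $-a$, respectively, and
$\sum_\ell v_\ell=0$. For each edge $e=\{\alpha,\beta\}$, put
$z_e=\mathbf e_\alpha-\mathbf e_\beta$, with either choice of order. Off the
diagonal, $\sum_\ell v_\ell v_\ell^\top$ has entry $1$ at the edges and $0$
elsewhere, while $\sum_e z_ez_e^\top$ has entry $-1$ at the edges and $0$
elsewhere. Therefore
\begin{equation}
\label{EQ:diag}
\sum_\ell v_\ell v_\ell^\top+\sum_e z_ez_e^\top\quad\text{is diagonal.}
\end{equation}

We next share out the edges of each grid among the lines of the other grid.
To the horizontal line $\ell=\{\varepsilon\}\times\{i\}\times\mathbb Z_b$ we
assign the set $M_\ell$ of all edges
\[ \{(1-\varepsilon,i',j),\,(1-\varepsilon,i'',j)\}
\qquad(j\in\mathbb Z_b,\ i'\ne i'',\ i'+i''=i). \]
To the vertical line $\ell=\{\varepsilon\}\times\mathbb Z_a\times\{j\}$ we
assign the set $M_\ell$ of all edges
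\[ \{(1-\varepsilon,i,j'),\,(1-\varepsilon,i,j'')\}
\qquad(i\in\mathbb Z_a,\ j'\ne j'',\ j'+j''=j). \]
Every edge lies in exactly one $M_\ell$. The edges in $M_\ell$ are disjoint
from each other and from $\ell$, and $|M_\ell|\le ab/2<h$.

Apart from its all-$1$ column, the Sylvester Hadamard matrix of order $h$ has
$h-1$ columns. These have entries $\pm1$, have sum zero, and are pairwise
orthogonal. For each $\ell$, assign distinct such columns $\chi_e$ to the
edges $e\in M_\ell$, and put
\[ d_{\ell,s}:=v_\ell+\sum_{e\in M_\ell}\chi_e(s)z_e\qquad(s=1,\ldots,h). \]
The summands have disjoint supports, so $d_{\ell,s}$ has entries in
$\{0,1,-1\}$. Since $\one^\top z_e=0$, the number $m+\one^\top d_{\ell,s}$ is
$m+b$ or $m-a$. The properties of the $\chi_e$ give
\[ \sum_s d_{\ell,s}=hv_\ell,\qquad
\sum_s d_{\ell,s}d_{\ell,s}^\top
=h\Bigl(v_\ell v_\ell^\top+\sum_{e\in M_\ell}z_ez_e^\top\Bigr). \]
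Summing over $\ell$ and using (\ref{EQ:diag}), we see that the $2(a+b)h$
vectors $d_{\ell,s}$ satisfy the conditions of Lemma~\ref{LEM:merge} with
$r=m-a$. They all vanish outside the two grids, so the remaining symbols are
full. Finally, $h\le ab$ by the choice of~$h$.
\end{proof}

\begin{cor}
\label{COR:gap}
Let $q\le m\le q'$, where $q$ and $q'$ are prime powers, and suppose that
$q'-q\le G$, where $1\le G\le\sqrt m$. Then there is an $\OA_\mu(q,m)$ with
$\mu\le G^3$ and with at least $m/2$ full symbols.
\end{cor}

\begin{proof}
If $m$ is a prime power, apply Lemma~\ref{LEM:merge} with $\mu=1$ and $d_1=0$.
Otherwise apply Theorem~\ref{TH:twofields} with $a=m-q$ and $b=q'-m$, noting
that $ab\le G^2/4$.
\end{proof}

We shall need a good supply of bounded gaps between primes. As usual,
$f\ll g$ and $g\gg f$ both mean $f=O(g)$. Theorem~3.4 of \citet{Maynard16},
with $y=x$, provides fixed distinct non-negative integers $b_1,\ldots,b_K$ such
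that, for all large $x$, there are $\gg x/(\log x)^K$ integers $v\in[x,2x]$ for
which at least nine of the numbers $v+b_i$ are prime. The least and the
greatest of nine odd primes differ by at least $16$, and each prime is of the
form $v+b_i$ for at most $K$ values of $v$. This gives the following.

\begin{lem}[Maynard]
\label{LEM:Maynard}
There are absolute positive integer constants $G_0$ and $K$ such that, for all
large $x$, there are $\gg x/(\log x)^K$ primes $p\in[x,3x]$ for which
$[p+16,\,p+G_0]$ contains a prime.
\end{lem}

By Cram\'er's conjecture we mean the assertion that the gap following a prime
$p$ is $O((\log p)^2)$ \citep{Cramer36}.

\begin{thm}
\label{TH:gaps}
\begin{enumerate}
\item If $n\ge3$ and $2n$ lies between two prime powers which differ by at
most $G$, where $1\le G\le\sqrt n$, then $\mm(n)\le4G^3$.
\item There are infinitely many $n\equiv6\pmod8$ with $\mm(n)\le4G_0^3$.
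\item Cram\'er's conjecture implies that $\mm(n)=O((\log n)^6)$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
For statement~1, Corollary~\ref{COR:gap} gives an array of order $2n$ and
index at most $G^3$, with at least $2n-G\ge n+1$ columns. Collapse it to order
$n$. Statement~3 follows at once. For statement~2, take a large prime $p$ from
Lemma~\ref{LEM:Maynard}, and choose $2n\equiv12\pmod{16}$ in $[p,p+16]$.
\end{proof}

\section{Polylogarithmic index for almost all orders}
\label{SEC:almostall}

Collapsing from order $cn$ to order $n$ costs a factor of only $c^2$. It is
therefore enough that some small multiple of $n$ should lie in a short gap.
We prove that this nearly always happens, by adapting the Dirichlet
polynomial method that finds products of two primes in almost all short
intervals (see \citet{Harman82} and \citet{Ter16}, and also \citet{MR16}).
Here a quotient takes the place of the product.

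Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta
function, with multiplicity, and let $N(\sigma,T)$ count those with
$\beta\ge\sigma$ and $|\gamma|\le T$. We use the following standard results,
all of which are in \citet{Ivic85} (Chapters 1, 5, 6 and 11).
\begin{enumerate}
\item[(a)] There are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$.
\item[(b)] (Mean value theorem.) For $T\ge1$ and any complex numbers
$\kappa(v)$,
\[ \int_{-T}^{T}\Bigl|\sum_{v\le T}\kappa(v)v^{it}\Bigr|^2dt
\ll T\sum_{v\le T}|\kappa(v)|^2. \]
\item[(c)] (Vinogradov--Korobov.) For large $T$, each zero with
$|\gamma|\le T$ satisfies
$1-\beta\gg(\log T)^{-2/3}(\log\log T)^{-1/3}$.
\item[(d)] (Huxley.) Uniformly for $3/4\le\sigma\le1$ and $T\ge3$,
\[ N(\sigma,T)\ll T^{3(1-\sigma)/(3\sigma-1)}(\log T)^{O(1)}. \]
\end{enumerate}

Throughout this section $B\ge1$ is fixed, $X$ is large, and implied constants
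may depend on $B$. Put
\[ \mathcal L:=\log X,\qquad L:=\mathcal L^{20B+20},\qquad Y:=XL. \]
Let $\mathcal C$ be the set of primes in $(L,2L]$, and let $R:=|\mathcal C|$.
By Chebyshev's estimates, $L/\mathcal L\le R\le L$. Call an integer
$n\in(X,2X]$ \textit{remote} if $|cn-q|>12L$ for every $c\in\mathcal C$ and
every prime power $q$.

\begin{prop}
\label{PROP:remote}
The number of remote integers is $O(X/\mathcal L^B)$.
\end{prop}

\begin{proof}
Fix a smooth function $W$ with values in $[0,1]$, supported in $[1/4,8]$ and
equal to $1$ on $[1/2,5]$. Fix also a smooth function $\varphi\ge0$, supported
in $[-1,1]$ and with integral $1$. With $\Lambda$ the von Mangoldt function,
define
\begin{align*}
f(y)&:=X\sum_{q\ge1}\frac{\Lambda(q)}{q}\,W(q/Y)\,
\varphi\bigl(X(y-\log q)\bigr),\\
f_0(y)&:=X\int_0^\infty W(u/Y)\,\varphi\bigl(X(y-\log u)\bigr)\frac{du}{u},
\end{align*}
and put
\[ E:=f-f_0,\qquad F(y):=\frac1R\sum_{c\in\mathcal C}E(y+\log c). \]
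We have $0\le f_0\le1$. The sum defining $f(y)$ has $O(L)$ non-zero terms,
each $O(\mathcal L/Y)$, so $f\ll\mathcal L$. Chebyshev's estimate gives
$\int|E|\ll1$. Hence
\begin{equation}
\label{EQ:E}
\int E(y)^2\,dy\ll\mathcal L.
\end{equation}

Let $n$ be remote, let $\log n\le y<\log(n+1)$, and let $c\in\mathcal C$, so
that $Y<cn\le4Y$. A non-zero term in $f(y+\log c)$ would come from a prime
power $q$ with $|\log(q/(cn))|\le2/X$, and then $|q-cn|\le3cn/X\le12L$. Thus
$f(y+\log c)=0$, whereas $f_0(y+\log c)=1$. So $F=-1$ on this interval, whose
length is at least $1/(3X)$. These intervals are disjoint, and so it suffices
to show that $\int F^2\ll\mathcal L^{-B}$.

Write $\widehat g(t)=\int g(y)e^{-ity}\,dy$. Then
$\widehat E(t)=\widehat\varphi(t/X)P(t)$ and
$\widehat F(t)=Q(t)\widehat E(t)$, where
\[ P(t):=\sum_{q\ge1}\frac{\Lambda(q)W(q/Y)}{q^{1+it}}
-\int_0^\infty\frac{W(u/Y)}{u^{1+it}}\,du,\qquad
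Q(t):=\frac1R\sum_{c\in\mathcal C}c^{it}. \]
Note that $P\ll1$, $|Q|\le1$ and $|\widehat\varphi|\le1$. By Plancherel's
theorem, we must show that $\int|\widehat F|^2\ll\mathcal L^{-B}$.

Put $T:=X^{1.01}$. Since $\widehat\varphi(v)\ll|v|^{-101}$, the range $|t|>T$
contributes $O(1/X)$. By (\ref{EQ:E}) and Plancherel's theorem, the set where
$|Q(t)|\le\mathcal L^{-B}$ contributes $O(\mathcal L^{1-2B})$, which is
$O(\mathcal L^{-B})$. It remains to prove that
\begin{equation}
\label{EQ:goal}
\int_{\mathcal T}|P(t)|^2\,dt\ll\mathcal L^{-B},\quad\text{where }
\mathcal T:=\{t\in[-T,T]:|Q(t)|>\mathcal L^{-B}\}.
\end{equation}

We first bound the measure $|\mathcal T|$. Let
$j:=\lfloor\log T/\log(2L)\rfloor$, so that $j\le\mathcal L$ and
$L^j=T^{1-o(1)}$. We have $(RQ(t))^j=\sum_{v\le T}\kappa(v)v^{it}$, where
$\sum\kappa(v)=R^j$ and, by unique factorisation, $0\le\kappa(v)\le j!$.
Hence (b) gives $|\mathcal T|(R\mathcal L^{-B})^{2j}\ll Tj!R^j$, and so
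\begin{equation}
\label{EQ:measure}
|\mathcal T|\ll T\Bigl(\frac{j\mathcal L^{2B}}{R}\Bigr)^{j}
\le T\Bigl(\frac{\mathcal L^{2B+2}}{L}\Bigr)^{j}
=TL^{-9j/10}\ll X^{1/8}.
\end{equation}

We next express $P$ in terms of zeros. The Mellin transform
$\widetilde W(s)=\int_0^\infty W(u)u^{s-1}\,du$ is entire, and is
$O((1+|\mathrm{Im}\,s|)^{-2})$ for $|\mathrm{Re}\,s|\le2$. The sum in the
definition of $P(t)$ equals
\[ \frac1{2\pi i}\int_{\mathrm{Re}\,s=1}
-\frac{\zeta'}{\zeta}(s+1+it)\,\widetilde W(s)Y^s\,ds. \]
Move the line of integration to $\mathrm{Re}\,s=-3/2$, as in the usual proof
of the explicit formula. The residue at $s=-it$ is exactly the integral in the
definition of $P(t)$. Thus, for $|t|\le T$,
\[ P(t)=-\sum_\rho Y^{\rho-1-it}\,\widetilde W(\rho-1-it)
+O(Y^{-3/2}\mathcal L). \]
By (a), $\sum_\rho(1+|t-\gamma|)^{-2}\ll\mathcal L$. So the zeros with
$\beta<9/10$ contribute $O(X^{-1/10}\mathcal L)$. Again by (a), those with
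$|\gamma|>2T$ contribute $O(\mathcal L/T)$. Let $\mathcal Z$ be the multiset
of the remaining zeros. The Cauchy--Schwarz inequality gives
\[ |P(t)|^2\ll X^{-1/5}\mathcal L^2
+\mathcal L\sum_{\rho\in\mathcal Z}\frac{X^{2\beta-2}}{(1+|t-\gamma|)^2}. \]
Integrating and using (\ref{EQ:measure}), we obtain
\begin{equation}
\label{EQ:zeros}
\int_{\mathcal T}|P(t)|^2\,dt\ll X^{-3/40}\mathcal L^2
+\mathcal L\sum_{\rho\in\mathcal Z}X^{2\beta-2}.
\end{equation}

By (c), every $\rho\in\mathcal Z$ has $9/10\le\beta\le1-\mathcal L^{-3/4}$.
For $\sigma\ge9/10$ we have $1.01\times3/(3\sigma-1)<9/5$, so (d) gives
$N(\sigma,2T)\ll X^{9(1-\sigma)/5}\mathcal L^{O(1)}$. The zeros in
$\mathcal Z$ with $\sigma\le\beta<\sigma+1/\mathcal L$ therefore contribute
$\ll X^{-(1-\sigma)/5}\mathcal L^{O(1)}$ to the sum in (\ref{EQ:zeros}).
Adding over $O(\mathcal L)$ such strips, we find that
\[ \sum_{\rho\in\mathcal Z}X^{2\beta-2}
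\ll\mathcal L^{O(1)}\exp(-\mathcal L^{1/4}/5). \]
This proves (\ref{EQ:goal}).
\end{proof}

We can now prove the main result.

\begin{thm}
\label{TH:main}
Let $B\ge1$ be fixed. For all but $O(X/(\log X)^B)$ of the integers $n\le X$,
there is an orthogonal array $\OA(\mu n^2,n+1,n,2)$ with
\[ \mu\le(\log n)^{324B}. \]
\end{thm}

\begin{proof}
By dyadic summation, it suffices to consider $n\in(X,2X]$. By
Proposition~\ref{PROP:remote} we may discard the remote $n$. For each other
$n$, choose $c\in\mathcal C$ such that $cn$ is within $12L$ of a prime power,
and let $q\le cn<q'$ be consecutive prime powers. Then $cn$ is within $12L$ of
$q$ or of $q'$.

Put $G:=L^2\mathcal L^B$. There are at most $4Y/G+1$ pairs of consecutive
prime powers $q<q'$ with $q\le4Y$ and $q'-q>G$. Given such a pair and given
$c>L$, there are at most $26$ integers $n$ for which $cn$ lies in $[q,q')$ and
within $12L$ of one of its ends. So the number of $n$ for which our choice has
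$q'-q>G$ is at most
\[ 26R\,(4Y/G+1)\ll L^2X/G=X/\mathcal L^B. \]
We discard these also.

For each remaining $n$, Corollary~\ref{COR:gap} gives an array of order $cn$
and index at most $G^3$, with at least $cn-G\ge n+1$ columns. Collapsing it to
order $n$ shows that
\[ \mm(n)\le c^2G^3\le4L^8\mathcal L^{3B}=4\mathcal L^{163B+160}
\le(\log n)^{324B}. \qedhere \]
\end{proof}

\section{Bounded index for every order}
\label{SEC:every}

Full symbols are exactly what is needed to use the arrays of
Section~\ref{SEC:fields} in the recursive construction of \citet{Wilson74}.
We include the short proof of that construction, since we need it for general
indices.

\begin{lem}[Wilson]
\label{LEM:Wilson}
Let $2\le u_1,\ldots,u_s\le t$. Suppose that the following exist:
\begin{enumerate}
\item an $\OA_\lambda(r+s,t)$;
\item for $j=0,\ldots,s$, an $\OA_\mu(r,m+j)$ with at least $j$ full symbols;
\item for $i=1,\ldots,s$, an $\OA_{\lambda\mu}(r,u_i)$.
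\end{enumerate}
Then there is an $\OA_{\lambda\mu}(r,\,mt+u_1+\cdots+u_s)$.
\end{lem}

\begin{proof}
Call the first array the master array, and let $S$ be its set of symbols.
Choose $S_i\subseteq S$ of size $u_i$, and let
$U_i=\{\infty_{i,y}:y\in S_i\}$. Let $M$ be an $m$-set. The new set of symbols
is the disjoint union of $S\times M$ and $U_1,\ldots,U_s$.

For each master row $(x_1,\ldots,x_r,y_1,\ldots,y_s)$, let
$Z=\{\infty_{i,y_i}:y_i\in S_i\}$. Take an $\OA_\mu(r,m+|Z|)$ on $M\cup Z$ in
which the symbols of $Z$ are full, and delete the constant rows on those
symbols. In column $l$, for $l=1,\ldots,r$, rename each $z\in M$ as $(x_l,z)$.
Collect the rows obtained from all the master rows.

Fix two columns, and a new symbol in each. If the two symbols are not in the
same $U_i$, then they prescribe entries in two different columns of the master
array. There are $\lambda$ master rows with these entries, and each produces
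our pair $\mu$ times. If both symbols are in $U_i$, then the pair does not
occur at all: each $Z$ contains at most one symbol of $U_i$, and the rows
repeating a symbol of $Z$ have been deleted. Adding an
$\OA_{\lambda\mu}(r,u_i)$ on each $U_i$ completes the array.
\end{proof}

The difficulty in applying this lemma with $\mu=1$ is to find several
consecutive orders $m,\ldots,m+s$ which all admit many columns. For bounded
$\mu$, such orders are supplied by any bounded gap between primes of length at
least $s$.

We use two more results about primes. The first is a weak form of the theorem
of \citet{Jia96}, whose exponent is $1/20+\varepsilon$; see also Theorem~1.1 of
\citet{Li24}. The second is Vinogradov's theorem (see Chapter~3 of
\citet{Vaughan97}).
\begin{enumerate}
\item[(e)] For each fixed $B$, the interval $[y,\,y+y^{1/15}]$ contains a
prime for all but $O(Y/(\log Y)^B)$ of the integers $y\in[Y,2Y]$.
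\item[(f)] Every large odd integer $u$ has $\gg u^2/(\log u)^3$
representations as a sum of three primes.
\end{enumerate}

\begin{thm}
\label{TH:every}
There are absolute constants $\mu_0$ and $A_0$ such that, for every $n\ge5$:
\begin{enumerate}
\item there is an $\OA_{\mu_0}(\lfloor n^{0.48}\rfloor,n)$;
\item there is an $\OA_\mu(\lfloor\sqrt n\rfloor,n)$ with
$\mu\le(\log n)^{A_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
The array of all $n^r$ possible rows has index $n^{r-2}$. So any finite set of
orders can be accommodated by passing to a multiple of $\mu_0$ and enlarging
$A_0$, and we may assume that $n$ is large.

Let $n^{0.48}\le x\le\sqrt n/(\log n)^3$, and put $r:=\lfloor x\rfloor$ and
$Y:=n/x$. Let $\mathcal M$ be the set of primes in $[x,3x]$ given by
Lemma~\ref{LEM:Maynard}, and let $\mu_1:=(G_0^3)!$. For $m\in\mathcal M$ and
$0\le j\le4$, Corollary~\ref{COR:gap} and repetition of rows give an
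$\OA_{\mu_1}(r,m+j)$ with at least four full symbols. For $m\in\mathcal M$, put
\[ I_m:=\Bigl[\frac{n}{m+1},\ \frac{n}{m+1/2}\Bigr]. \]
These intervals are disjoint, lie in $[Y/4,Y]$, and have length at least
$n/(20x^2)$, which tends to infinity. Hence their left halves contain in total
\begin{equation}
\label{EQ:many}
\gg\frac{x}{(\log x)^K}\cdot\frac{n}{x^2}\ge\frac{Y}{(\log Y)^K}
\end{equation}
integers.

We claim that if $m\in\mathcal M$ and $t$ is an integer in $I_m$, then there
is an $\OA_{\lambda\mu_1}(r,n)$ with $\lambda=\mm(t)$. Put $u:=n-mt$. Then
$t/2\le u\le t$, and so $r/u\le8x^2/n\le8/(\log n)^6$. If $u$ is odd, let
$u'=u$. If $u$ is even, obtain $u'$ from $u$ by subtracting a prime in
$(u/4,u/2]$. In both cases $u'$ is odd and $u'\ge u/2$. At most $3ru'$
representations of $u'$ as a sum of three primes involve a prime less than
$r$, so by (f) some representation involves no such prime. Thus
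$u=u_1+\cdots+u_s$, where $s\in\{3,4\}$ and each $u_i$ is a prime in $[r,t]$.
There is an $\OA_1(r,u_i)$ for each $i$, and there is an $\OA_\lambda(r+s,t)$
because $t+1\ge r+4$. The claim now follows from Lemma~\ref{LEM:Wilson}.

For statement~1, take $x=n^{0.48}$. Each half of each $I_m$ has length at least
$n^{0.04}/40$, which exceeds $Y^{1/15}=n^{0.52/15}$. If no $I_m$ contained a
prime, then all the integers counted in (\ref{EQ:many}) would be exceptions to
(e). Taking $B=K+1$ shows that this is impossible. So we may apply the claim
with $t$ prime, and then $\lambda=1$.

For statement~2, take $x=\sqrt n/(\log n)^3$. By (\ref{EQ:many}) and
Theorem~\ref{TH:main} with $B=K+1$, some $I_m$ contains an integer $t$ with
$\mm(t)\le(\log n)^{324(K+1)}$. So every large order $n$ admits
$\lfloor\sqrt n/(\log n)^3\rfloor$ columns with index at most
$\mu_1(\log n)^{324(K+1)}$. Apply this to the order $cn$, where
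$c=\lceil(\log n)^7\rceil$. The resulting array has at least $\sqrt n$ columns,
and collapsing it to order $n$ multiplies its index by $c^2$.
\end{proof}

\section{Affine resolvable designs and quasimultiples of planes}
\label{SEC:designs}

The standard passages from orthogonal arrays to block designs now give the
following. Its second part, and its first part with $r=n$, have the same
parameters as the designs that \citet{BS21} derive from uniform semi-Latin
squares.

\begin{cor}
Let $n>2$ and $\mu=\mm(n)$. Then the following exist:
\begin{enumerate}
\item an affine resolvable $(\mu n^2,rn,r,\mu n)$-design, for each $r$ with
$2\le r\le n+1$;
\item an $(n^2,\,\mu n(n+1),\,\mu(n+1),\,n,\,\mu)$-BIBD;
\item an $(n^2+n+1,\,\mu(n^2+n+1),\,\mu(n+1),\,n+1,\,\mu)$-BIBD.
\end{enumerate}
In particular, they exist with $\mu\le(\log n)^{324}$ for almost all $n$, and
with bounded $\mu$ for infinitely many $n$ which are not the order of any
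projective plane.
\end{cor}

\begin{proof}
For statement~1, take as treatments the rows of an $\OA_\mu(r,n)$. Each column
partitions them into $n$ blocks according to its entries, and blocks from
different columns meet in $\mu$ treatments.

For statement~2, start from an $\OA_\mu(n,n)$ and take as treatments the pairs
(column, symbol). Each row defines a block of size $n$. For each column, add
$\mu$ copies of the block consisting of the $n$ treatments of that column. For
statement~3, do the same with an $\OA_\mu(n+1,n)$, and adjoin one new treatment
to all the blocks that come from columns.

The last sentence follows from Theorems~\ref{TH:main} and~\ref{TH:gaps} and the
Bruck--Ryser theorem.
\end{proof}

By \citet{BMM95}, the designs in the first part with $r>2$ are Schur optimal,
and hence A-, D- and E-optimal, among resolvable designs with the same
parameters. Likewise, Theorem~\ref{TH:every} gives Schur optimal resolvable
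designs for $\mu_0n^2$ treatments in $r$ replicates of $n$ blocks, whenever
$2<r\le n^{0.48}$.

Two questions remain open. First, with $n+1$ columns we have proved a
polylogarithmic bound for all $n$ only under Cram\'er's conjecture. Some
information on gaps is unavoidable in any use of Lemma~\ref{LEM:merge}. To see
this, suppose that $m-a<m<m+b$, where $m-a$ and $m+b$ are consecutive prime
powers. The numbers $e_j:=q_j-m$ have sum zero and satisfy
$(e_j+a)(e_j-b)\ge0$, so
\[ \mu ab\le\sum_je_j^2=\one^\top D\one\le\mu\min(\mu,m). \]
The last step holds because $D$ is diagonal, has rank at most $\min(\mu,m)$,
and has entries at most $\mu$. Thus the lemma can be used only when $ab\le m$,
and it then needs $\mu\ge ab$.

Secondly, we have not constructed uniform semi-Latin squares. A uniform
$(n\times n)/(\mu(n-1))$ semi-Latin square is equivalent to an $\OA_\mu(n,n)$
in which every symbol is full: the treatments are the non-constant rows, and
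cell $(i,\alpha)$ holds those with $\alpha$ in column $i$. The arrays of
Theorem~\ref{TH:twofields} fall short of this by $a$ columns and by at most
$2ab$ full symbols. We do not know whether uniform semi-Latin squares with
polylogarithmic $\mu$ exist for almost all $n$.

\end{document}
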